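\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Knapsack Voting under General Funding Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goel, Krishnaswamy, Sakshuwong and Aitamurto showed that Knapsack Voting is strategy-proof and welfare-maximizing under $\ell_1$ costs and a single budget constraint. This was later extended to laminar funding quotas. We determine all the constraints for which such a theorem is true. For any set of feasible integer allocations and any number $n\ge5$ of voters, a strategy-proof, welfare-maximizing mechanism exists if and only if the set is a jump system, and in that case Knapsack Voting is one. The converse covers randomized mechanisms, persists when welfare is only approximated within a factor $13/12$, and fails for four voters. For real-valued allocations, the admissible compact sets are exactly the bisubmodular polytopes. We also give exact characterizations for Overlap utilities, for ballots that must themselves be feasible, and for indivisible projects.
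\end{abstract}

\section{Introduction}
In participatory budgeting, residents vote on how public money is divided among projects. Under Knapsack Voting \cite{GKSA}, every voter proposes a complete budget, and the dollars proposed most often are funded. The main theorem of Goel et al.\ \cite{GKSA} says that this rule maximizes welfare and cannot be manipulated, if voters judge an outcome by its $\ell_1$ distance from their ideal budget. A city's choices, however, are usually restricted by more than a spending total. This raises a question: under which constraints can a voting rule keep both properties?

\subsection{Funding constraints in practice}\label{sec:practice}
A city may have to balance spending against revenue \cite{GKSA}. It may also set minimum and maximum funding levels for districts, and for departments within districts. Such quotas are \emph{laminar}: any two of the constrained sets of projects are nested or disjoint. Goyal, Sarmasarkar and Goel \cite{GSG} extended the theorem to laminar quotas, which is the most general previous result we know of. Many natural constraints have a different form.

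\begin{example}\label{ex:earmark}
Four grants of one dollar must be spent. They are earmarked for the pairs of projects $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ and $\{4,1\}$. Neither $(2,2,0,0)$ nor $(0,2,2,0)$ is feasible. Excluding the first takes a quota on $\{1,2\}$ or its complement, and excluding the second takes one on $\{2,3\}$ or its complement. So no laminar system describes this election.
\end{example}

\subsection{Modeling assumptions: ballots and utilities}
There are $n$ voters and $m$ projects, with positive integer costs $c=(c_1,\dots,c_m)$. Projects can be funded in part, so the set of \emph{allocations} is $D=\{x\in\Z^m:0\le x\le c\}$. The outcome must belong to a nonempty \emph{feasible set} $X\subseteq D$. We write $|x|=\sum_p x_p$, and $e_p$ for the $p$-th unit vector. A single budget $B$ corresponds to $X=\{x\in D:|x|=B\}$.

A ballot is an allocation. As in \cite{GSG}, we first impose the constraints only on the outcome, and we allow every ballot in $D$. Section~\ref{sec:feasible} treats elections in which ballots must be feasible too, as in \cite{GKSA}.

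\begin{definition}[Utility models]
The \emph{$\ell_1$ cost} of $x$ to a voter with ideal allocation $v$ is $d(v,x)=\sum_p|v_p-x_p|$. Her \emph{Overlap utility} is $|v\wedge x|$, where $\wedge$ is the coordinatewise minimum. We use $\ell_1$ costs unless we say otherwise.
\end{definition}

\begin{definition}[Perfect mechanisms]
A mechanism maps each profile of ballots to a possibly random outcome. An \emph{optimum} is an outcome of least total cost for the submitted ballots. The mechanism is \emph{welfare-maximizing} if it returns an optimum with probability one, and \emph{strategy-proof} if no voter can lower her expected cost by misreporting. We call it \emph{perfect} if it is both.
\end{definition}

Let $[x,y]$ be the box of allocations lying between $x$ and $y$ in every coordinate. A \emph{step} from $x$ toward $y$ is a vector $s=\pm e_p$ with $x+s\in[x,y]$.

\begin{definition}[Jump systems \cite{BC}]
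A set $X$ is a \emph{jump system} if it satisfies the \emph{two-step axiom}: for all $x,y\in X$ and every step $s$ from $x$ toward $y$, either $x+s\in X$, or $x+s+s'\in X$ for some step $s'$ from $x+s$ toward $y$.
\end{definition}

\begin{definition}[M-convex sets \cite{Mur}]
A set $X$ is \emph{M-convex} if its points have a common sum and, whenever $x,y\in X$ and $x_p>y_p$, there is a $q$ with $x_q<y_q$ and $x-e_p+e_q\in X$.
\end{definition}

The M-convex sets are the sets of bases of integral polymatroids. They are also exactly the jump systems with a common sum.\footnote{In a jump system with a common sum, a step $-e_p$ must be followed by a step $+e_q$. Conversely, let $X$ be M-convex and let $e_q$ be a step from $x$ toward $y$. Take $w\in X\cap[x+e_q,y]$ nearest to $x$. If $w_p>(x+e_q)_p$ for some $p$, exchanging from $w$ toward $x$ at $p$ gives a nearer such point. So $w\le x+e_q$, and $w$ is one step from $x+e_q$.}

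Single budgets and laminar quotas define jump systems \cite{Mur}. The class is closed under reflection of coordinates, intersection with boxes and Minkowski sums \cite{BC}. It therefore includes balanced budgets with revenues, and every collection of earmarked grants, however they overlap. To any of these one may add matching grants, which pay equal amounts to two projects.

\subsection{Our contributions}
Our main result extends the theorem of Goel et al.\ to the largest class of constraints for which it can hold (Theorems~\ref{thm:sp} and~\ref{thm:converse}).

\begin{result}
If $X$ is a jump system, Knapsack Voting over $X$ is strategy-proof and welfare-maximizing for every $n$. Otherwise, no mechanism has both properties for any $n\ge5$.
\end{result}

The number five is best possible (Example~\ref{ex:four}). Outside jump systems, strategy-proofness also forces a loss of a constant factor that does not depend on $X$ (Theorem~\ref{thm:gap}).

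The next two results concern the existence of perfect mechanisms for all $n$.

\begin{result}
Under Overlap utilities, perfect mechanisms exist if and only if the maximal points of $X$ form an M-convex set (Corollary~\ref{cor:overlap}). Under $\ell_1$ costs with real-valued allocations and compact $X$, they exist if and only if $X$ is a convex polytope whose edges are parallel to vectors $e_p$ or $e_p\pm e_q$ (Theorem~\ref{thm:real}).
\end{result}

\begin{result}
Suppose that ballots must be feasible and the whole budget is spent. If the constraints concern the totals given to types of projects, and each type has several projects that cannot all be funded in full, then perfect mechanisms exist if and only if the allowed totals form an M-convex set (Theorem~\ref{thm:types}).
\end{result}

For the remaining cases we give an exact polyhedral criterion, valid for all finite sets of outcomes and ballots and all cost functions (Theorem~\ref{thm:edge}). It yields a complete list of the instances with indivisible projects that admit perfect mechanisms (Corollary~\ref{cor:integral}).

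\subsection{Related Work}
Strategy-proofness of the utilitarian rule on the simplex goes back to Lindner, Nehring and Puppe \cite{LNP}. Freeman et al.\ \cite{FPPV} placed this rule in the class of moving phantom mechanisms and proved the whole class strategy-proof. Later work treats integral versions \cite{SSU}, mechanisms outside the class \cite{BFSU}, and the welfare of proportional mechanisms \cite{CFSU}. All of these papers have a single budget constraint.

The closest work is that of Goyal et al.\ \cite{GSG}, whose theorem is for Overlap utilities, unit-cost projects and laminar quotas. They also show that strategy-proofness can fail for non-laminar quotas or unequal costs. We locate the exact boundary in both cases. Constrained voting with the larger domain of multidimensional single-peaked preferences was studied by Barber\`a, Mass\'o and Neme \cite{BMN}.

Jump systems are due to Bouchet and Cunningham \cite{BC}. We rely on the local optimality theorem of Ando, Fujishige and Naitoh \cite{AFN}. By work of Shioura and Tanaka \cite{ST}, an optimum over a jump system can be found in polynomial time from a membership test and one feasible point. Local optimality of medians in graphs is studied in \cite{BaC,BCCV}; our polyhedral criterion and the path argument in Appendix~\ref{app:gap} are in a similar spirit. Changing a ballot one dollar at a time is the method of \cite{GKSA}. Moving a group of identical voters is a standard way to prove lower bounds in facility location \cite{LSWZ,FFG}.

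\section{Knapsack Voting: Imposing general constraints}
We first define the rule over an arbitrary feasible set. We then prove that it is strategy-proof on jump systems, and that no rule can replace it elsewhere.

Following \cite{GKSA}, split project $p$ into per-dollar sub-projects $(p,t)$, $1\le t\le c_p$. An allocation $x$ \emph{funds} $(p,t)$ if $x_p\ge t$. Let $N_{p,t}$ be the set of voters whose ballots fund $(p,t)$. To break ties, give the sub-projects distinct positive integer ranks, increasing in $t$ within each project. Let $\tau(x)$ be the sum of $2^{\mathrm{rank}}$ over the sub-projects funded by $x$. The function $\tau$ is injective.

\begin{definition}[Knapsack Vote over $X$]
Give $(p,t)$ the score $2|N_{p,t}|-n$. Among the allocations in $X$ whose funded sub-projects have the largest total score, choose the one with least $\tau$.
\end{definition}

For ballots $v^1,\dots,v^n$, the total cost of $x$ is $\sum_i|v^i|$ minus its total score. The rule is therefore welfare-maximizing. For a single budget it is the rule of \cite{GKSA}, including the tie-breaking.

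More generally, a \emph{monotone scoring rule} uses scores $\phi_{p,t}(N_{p,t})$, where $\phi_{p,t}(N)$ is nondecreasing in the set $N$ and nonincreasing in $t$. This allows, for example, weighted voters and diminishing returns.

\subsection{Strategy-proofness on jump systems}
\begin{theorem}\label{thm:sp}
On a jump system, every monotone scoring rule is strategy-proof. In particular, Knapsack Voting is perfect.
\end{theorem}

A function $F(x)=\sum_pF_p(x_p)$ is \emph{separable convex} if the increments $F_p(t)-F_p(t-1)$ are nondecreasing in $t$. We include a proof of the following known fact.

\begin{lemma}[\cite{AFN}]\label{lem:local}
Let $X$ be a jump system and $F$ separable convex. If $x\in X$ does not minimize $F$ on $X$, then some $y\in X$ satisfies $F(y)<F(x)$ and $d(x,y)\le2$.
\end{lemma}
\begin{proof}
Take $y\in X$ with $F(y)<F(x)$ nearest to $x$, and suppose $d(x,y)\ge3$. After reflecting coordinates, $y\ge x$. Then $F(y)-F(x)$ is the sum of the increments $F_p(t)-F_p(t-1)$ with $x_p<t\le y_p$. Let $\mu<0$ be the smallest of them and $M$ the largest.

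By convexity, some step $s$ from $x$ toward $y$ has increment $\mu$. By the choice of $y$, we have $x+s\notin X$, and the second step given by the axiom has increment at least $-\mu$. Hence $M\ge-\mu>0$. Again by convexity, some step from $y$ toward $x$ lowers $F$ by $M$. A second step, if one is needed, raises $F$ by at most $-\mu$. We reach a point $y'\in X$ nearer to $x$ with $F(y')\le F(y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
For a small fixed $\eta>0$, the outcome at each profile is the unique minimizer on $X$ of
\[
F(x)=\eta\,\tau(x)-\sum_p\sum_{t\le x_p}\phi_{p,t}(N_{p,t}).
\]
This function is separable convex, since $N_{p,t+1}\subseteq N_{p,t}$ and ranks increase with $t$.

Fix a voter with ideal allocation $v$. Move her ballot from $v$ to any other ballot along a shortest lattice path. It suffices to show that no step lowers her true cost. In one step the ballot enters a half-space $H$ of the form $\{w:w_p\ge t\}$ or $\{w:w_p\le t-1\}$, and $v\notin H$. Only $N_{p,t}$ changes. So, up to a constant, $F$ becomes $F-\gamma\mathbf 1_H$ for some $\gamma\ge0$.

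Suppose the outcome changes from $x$ to $y\ne x$. Then $x\notin H$, $y\in H$, and $\lambda=F(y)-F(x)$ lies in $(0,\gamma)$. Moreover, $x$ is the unique minimizer of $F$ on $X\setminus H$, and $y$ is the unique minimizer on $X\cap H$. Thus $x$ and $y$ are the only minimizers of $F-\lambda\mathbf 1_H$ on $X$. For $\lambda'$ slightly above $\lambda$, the only point of $X$ that beats $x$ under $F-\lambda'\mathbf 1_H$ is $y$. This function is a convex combination of $F$ and $F-\gamma\mathbf 1_H$, so it is separable convex. Lemma~\ref{lem:local} gives $d(x,y)\le2$.

On a shortest path from $x$ to $y$, the step entering $H$ raises the distance to $v$ by one. The other step, if any, lowers it by at most one. Hence $d(v,y)\ge d(v,x)$.
\end{proof}

\subsection{A converse for five or more voters}
Let $\pi(w)$ be the point of a box $[z,y]$ nearest to $w$. Checking each coordinate gives, for all $v\in[z,y]$,
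\begin{equation}\label{eq:box}
d(v,w)=d(v,\pi(w))+d(\pi(w),w),\qquad d(z,w)+d(w,y)=d(z,y)+2\,d(w,[z,y]).
\end{equation}
We also use two standard observations.

\begin{lemma}\label{lem:group}
(a) Under a strategy-proof mechanism, voters with the same true ballot cannot gain by misreporting together. (b) If more than half of the ballots equal $x\in X$, then $x$ is the only optimum under $\ell_1$ costs.
\end{lemma}
\begin{proof}
For (a), change the ballots one at a time. No change lowers the common expected cost. Part (b) follows from the triangle inequality.
\end{proof}

\begin{theorem}\label{thm:converse}
If $X$ is not a jump system and $n\ge5$, there is no perfect mechanism for $n$ voters.
\end{theorem}
\begin{proof}
Call a pair $(z,y)\in D\times X$ \emph{bad} if $X\cap[z,y]=\{y\}$ and $d(z,y)>d(z,X)$. A bad pair exists. Indeed, if the axiom fails for a step $s$ from $x^0$ toward $y^0$, take $z=x^0+s$ and the point $y\in X\cap[z,y^0]$ nearest to $z$. Then $d(z,y)\ge2$ and $d(z,X)=1$.

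Choose a bad pair with $r=d(z,y)$ least. Let $x\in X$ be nearest to $z$, and put $\rho=d(z,x)\ge1$ and $\kappa=r-\rho$. By minimality, $y$ is a nearest feasible point to every $u\in[z,y]\setminus\{z\}$. Taking $u$ adjacent to $z$ gives $r-1\le\rho+1$, so $\kappa\in\{1,2\}$.

Let $X_0=\{w\in X:\pi(w)=z\}$ and $X_1=X\setminus X_0$. For every $v\in[z,y]$, equation \eqref{eq:box} gives
\begin{align*}
d(v,w)&\ge d(v,\pi(w))+d(\pi(w),y)\ge d(v,y) &&\text{if } w\in X_1,\\
d(v,w)&\ge d(v,z)+\rho=d(v,x) &&\text{if } w\in X_0.
\end{align*}
The last equality uses $x\in X_0$, which follows from the first line with $v=z$.

Let $z=u_0,u_1,\dots,u_r=y$ be a shortest lattice path. Then $d(u_j,x)-d(u_j,y)=2j-\kappa$. Place three voters at $u_0$ and two at $u_\kappa$. If $n$ is even, place one more at $u_{\kappa-1}$. Split the remaining voters equally between $0$ and $c$; they add a constant to the total cost.

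The total cost of $x$ minus that of $y$ is $-\kappa$ for odd $n$ and $-2$ for even $n$. So every optimum lies in $X_0$, and costs the voters at $u_\kappa$ at least $\kappa+\rho$. If these two voters report $y$, the difference increases by $4\rho\ge4$ and becomes positive. Now $y$ beats every point of $X_0$. It also beats every other point of $X_1$, because the ballots $y$ strictly prefer it. The outcome is therefore $y$, which costs the two voters only $\rho$. This contradicts Lemma~\ref{lem:group}(a).
\end{proof}

The theorem is false for four voters.

\begin{example}\label{ex:four}
Let $c=(2,1)$, and let $X$ consist of $x=(0,1)$, $w=(1,1)$ and $y=(2,0)$. The axiom fails for the step $-e_2$ from $x$ toward $y$. The costs are as follows.
\[
\begin{array}{c|ccccc}
\text{ballot}&(0,1)&(0,0)&(1,1)&(1,0)\text{ or }(2,1)&(2,0)\\\hline
x&0&1&1&2&3\\
w&1&2&0&1&2\\
y&3&2&2&1&0
\end{array}
\]
Choose $x$ if at least three of the four ballots have first coordinate $0$. Otherwise choose $y$ if more ballots prefer $y$ to $w$ than the reverse, and $w$ if not. The table shows that this maximizes welfare.

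The majority vote between $w$ and $y$ cannot be manipulated. Only a voter with first coordinate $0$ can prevent $x$ by lying, and $x$ is her favorite. Any other voter gains from bringing about $x$ only if her ballot is $(1,1)$ and the outcome is $y$. But then two other ballots are $(2,0)$, and $x$ is out of reach. So the mechanism is perfect.
\end{example}

Relaxing welfare maximization slightly does not enlarge the class of constraints. The proof of the following theorem is in Appendix~\ref{app:gap}.

\begin{theorem}\label{thm:gap}
Suppose $X$ is not a jump system and $n$ is a multiple of five. Every strategy-proof mechanism has, at some profile, expected total cost greater than $13/12$ times the minimum.
\end{theorem}

\subsection{Overlap utility}
Let $X^{\max}$ be the set of coordinatewise maximal points of $X$. For laminar quotas this set is M-convex \cite{Mur}, so the next statement covers the constraints of \cite{GSG}.

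\begin{corollary}\label{cor:overlap}
Under Overlap utilities, perfect mechanisms exist for all $n$ if and only if $X^{\max}$ is M-convex. In that case, Knapsack Voting over $X^{\max}$ is perfect.
\end{corollary}
\begin{proof}
Utilities are monotone, so $X^{\max}$ always contains an optimum. Also, $2|v\wedge x|=|v|+|x|-d(v,x)$, so the two utility models agree on any set with a common sum. Sufficiency now follows from Theorem~\ref{thm:sp}.

For necessity, suppose first that some $y\in X^{\max}$ has $|y|<\max_{w\in X}|w|$. Let $x$ attain
\[
\lambda=\max_{w\in X\setminus\{y\}}\frac{|w|-|y|}{|y|-|w\wedge y|}>0.
\]
Both $x$ and $y$ maximize $|w|+\lambda|w\wedge y|$ on $X$. Hence $x$ is the unique maximizer of $|w\wedge x|+\lambda|w\wedge y|$: a maximizer must satisfy $w\le x$, and then $w=x$. This remains true when $\lambda$ is replaced by a slightly larger rational $\ell/k$, while $y$ becomes the unique maximizer of $|w|+(\ell/k)|w\wedge y|$. So, against $\ell$ ballots $y$, a group of $k$ voters with true ballot $c$ changes the outcome from $y$ to $x$ by reporting $x$. Since $|x|>|y|$, this contradicts Lemma~\ref{lem:group}(a).

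Thus $X^{\max}$ has a common sum. Take six voters and fix one ballot at $c$. Every optimum is then maximal, and the fixed ballot is indifferent among maximal points. The other five voters face a perfect mechanism for $X^{\max}$ under $\ell_1$ costs. By Theorem~\ref{thm:converse}, $X^{\max}$ is a jump system, hence M-convex.
\end{proof}

\subsection{An extension to real-valued allocations}
Much of the literature lets money be infinitely divisible \cite{LNP,FPPV}. In this model, ballots range over the real box $\prod_p[0,c_p]$. Call the vectors $\pm e_p$ and $\pm e_p\pm e_q$, $p\ne q$, \emph{roots}. Polytopes whose edges are parallel to roots are known as bisubmodular polytopes.

\begin{theorem}\label{thm:real}
Let $X$ be a nonempty compact subset of the real box. Perfect mechanisms exist for all $n$ if and only if $X$ is a convex polytope whose edges are parallel to roots. In that case, choosing the lexicographically least optimum is perfect.
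\end{theorem}

We prove this in Appendix~\ref{app:real}.

\section{Voting with feasible ballots}\label{sec:feasible}
We return to integer allocations, and now require both ideal allocations and ballots to lie in $X$. Theorem~\ref{thm:sp} still applies, but its converse can fail: if $X$ has only two points, majority rule is perfect. We show that the converse survives for constraints on types of projects, and then give a criterion that needs no assumptions.

\subsection{Constraints on types of projects}
Partition the projects into types $T_1,\dots,T_k$, and let $\sigma(x)_j=\sum_{p\in T_j}x_p$. Let $Q\subseteq\Z^k_{\ge0}$ be a nonempty set of allowed totals, each with sum $B$. The feasible set is $X=\{x\in D:\sigma(x)\in Q\}$.

\begin{theorem}\label{thm:types}
Suppose $|T_j|\ge2$ and $a_j<\sum_{p\in T_j}c_p$ for all $j$ and all $a\in Q$. With ballots restricted to $X$, perfect mechanisms exist for all $n$ if and only if $Q$ is M-convex. In that case, Knapsack Voting is perfect.
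\end{theorem}
\begin{proof}
Let $Q$ be M-convex. Take $x,y\in X$ and $p\in T_j$ with $x_p>y_p$. If $x_q<y_q$ for some $q\in T_j$, then $x-e_p+e_q\in X$. Otherwise $\sigma(x)_j>\sigma(y)_j$, so there is a type $l$ with $\sigma(x)_l<\sigma(y)_l$ and $\sigma(x)-e_j+e_l\in Q$. Any $q\in T_l$ with $x_q<y_q$ then gives $x-e_p+e_q\in X$. So $X$ is M-convex, and Theorem~\ref{thm:sp} applies.

Conversely, suppose perfect mechanisms exist, and take $a,b\in Q$ with $a_j>b_j$. Fix distinct $p,p'\in T_j$. By filling $p$ first and $p'$ last, choose $x$ with $\sigma(x)=a$, $x_p\ge1$ and $x_{p'}<c_{p'}$. Obtain $y$ with $\sigma(y)=b$ from $x$ by removing dollars from the types with $a_l>b_l$, including one from $p$, and adding dollars to the types with $a_l<b_l$. Put $z=x-e_p$ and $v=z+e_{p'}$. The ballot $v$ is feasible, and
\[
d(v,w)=d(z,w)+1\qquad\text{for all }w\in[x,y].
\]

Let $h=d(z,y)\ge1$. Place $h+1$ voters at $v$, $h+L$ at $y$, and $L$ at $x$. For large $L$, equation \eqref{eq:box} forces every optimum into $[x,y]$. On this box, the total cost is a constant plus $d(z,w)+2h\,d(w,[z,y])$. Comparison with $y$ shows that every optimum lies in $[z,y]$.

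By Lemma~\ref{lem:group}(b), the voters at $v$ can obtain $x$, at cost $2$, by reporting it. By Lemma~\ref{lem:group}(a), some $w\in X\cap[z,y]$ therefore has $d(z,w)\le1$. Since $|w|=|z|+1$, we have $w=x-e_p+e_q$ for some $q$ with $y_q>x_q$. The type $l$ of $q$ satisfies $a_l<b_l$, and $a-e_j+e_l=\sigma(w)\in Q$.
\end{proof}

\subsection{A criterion for arbitrary ballots and costs}
Let $X$ be any finite set of outcomes and $A$ any finite set of ballots. Ballot $a$ assigns cost $C_a(x)$ to outcome $x$. Write $C(x)=(C_a(x))_{a\in A}$, and consider the polyhedron
\[
\Pi=\operatorname{conv}\{C(x):x\in X\}+\R^A_{\ge0}.
\]
Call a bounded edge $[\xi,\xi']$ of $\Pi$ \emph{plain} if all positive entries of $\xi-\xi'$ are equal, and so are all negative entries. In words, the voters who prefer a given endpoint all do so by the same amount.

\begin{theorem}\label{thm:edge}
Perfect mechanisms exist for all $n$ if and only if every bounded edge of $\Pi$ is plain. In that case, choosing an optimum with lexicographically least cost vector is perfect.
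\end{theorem}

For an explicitly listed rational cost table, linear programming decides this condition in polynomial time. The proof uses a lemma that we will also need for real-valued allocations.

\begin{lemma}\label{lem:path}
Let $F,g,g'$ be real functions on the vertices of a finite graph, and let $F_\lambda=F+(1-\lambda)g+\lambda g'$. Assume that:
\begin{enumerate}
\item[(i)] for each $\lambda\in[0,1]$, every vertex that does not minimize $F_\lambda$ has a neighbor with smaller $F_\lambda$;
\item[(ii)] for neighbors $w,w'$ with $g(w)>g(w')$, we have $g'(w)-g'(w')\le g(w)-g(w')$.
\end{enumerate}
If $F_0$ and $F_1$ have unique minimizers $x$ and $y$, then $g(y)\ge g(x)$.
\end{lemma}
\begin{proof}
Let $U=\{w:g(w)\ge g(x)\}$. Let $\lambda\in[0,1]$ be largest such that $U$ contains a minimizer of $F_\lambda$, and suppose $\lambda<1$. Among the minimizers in $U$, choose $w$ with $g'-g$ least. For small $\varepsilon>0$, condition (i) gives a neighbor $w'$ with $F_{\lambda+\varepsilon}(w')<F_{\lambda+\varepsilon}(w)$. Since $\varepsilon$ is small, $w'$ minimizes $F_\lambda$, and so $(g'-g)(w')<(g'-g)(w)$. By (ii), $g(w')\ge g(w)$. Thus $w'\in U$, contrary to the choice of $w$.
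\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Suppose all bounded edges are plain, and fix $n$. The lexicographically least optimal cost vector is a vertex of $\Pi$. Choose a positive vector $\omega^0$ that orders the vertices lexicographically and is so small that it only breaks ties. Apply Lemma~\ref{lem:path} to the graph of vertices and bounded edges. Take $F(\xi)$ to be $\omega^0\cdot\xi$ plus the other voters' total cost, and $g,g'$ to be one voter's true and reported costs. Each $F_\lambda$ is linear with positive coefficients. So a non-optimal vertex has an improving edge, and that edge is bounded. This is (i), and plainness gives (ii). Hence the voter cannot gain.

Conversely, suppose a bounded edge $[\xi,\xi']$ has $0<\xi_a-\xi'_a<\xi_b-\xi'_b$. Choose a linear function $\omega$ that is minimized on $\Pi$ exactly along this edge. All its coefficients are positive, since the edge is bounded. For small $\varepsilon>0$, the vectors $\omega+\varepsilon(e_a-e_b)$ and $\omega-\varepsilon(e_a-e_b)$ are positive and have unique minimizers $\xi$ and $\xi'$, respectively. These properties persist under small perturbations. So we may take $\omega$ and $\varepsilon$ rational and, after scaling, integral. The two vectors now count the ballots in two profiles. The second arises from the first when $2\varepsilon$ voters with true ballot $a$ report $b$. Their cost falls from $\xi_a$ to $\xi'_a$, so by Lemma~\ref{lem:group}(a) no mechanism is perfect for this number of voters.
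\end{proof}

\section{Conclusions and open questions}
When constraints bind only the outcome, the two-step axiom is exactly what makes strategy-proof welfare maximization possible. Whenever any mechanism achieves it for five or more voters, Knapsack Voting does too. Some quantitative questions remain open. We do not claim that the factor $13/12$ is tight. The converses in Section~\ref{sec:feasible} use a number of voters that depends on the instance, and we have not determined the least such number. It would also be useful to know how much welfare a strategy-proof rule can guarantee when projects are indivisible.

\appendix
\section*{APPENDIX}
\setcounter{section}{1}

\subsection{The integral model}
In the integral model of \cite{GKSA}, projects are indivisible. Ballots and outcomes are sets $S$ of projects with total cost $c(S)\le B$, and ballot $S$ has utility $c(S\cap W)$ for outcome $W$. We discard projects that cost more than $B$. Call a project \emph{contested} if some maximal feasible set omits it.

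\begin{corollary}\label{cor:integral}
In the integral model, perfect mechanisms exist for all $n$ if and only if all contested projects have the same cost, or no two contested projects fit in the budget together.
\end{corollary}
\begin{proof}
For sufficiency, fund all uncontested projects. In the first case, it remains to choose a fixed number of projects of equal cost, and Corollary~\ref{cor:overlap} applies. In the second case, it remains to choose any one contested project. Take the one that maximizes cost times number of approvals, with a fixed tie-breaking order. A voter approves at most one contested project, and no misreport helps that project win.

For necessity, apply Theorem~\ref{thm:edge} with costs equal to negated utilities. Singletons are ballots, so positive weights on ballots induce all positive weights on projects. The vertices of $\Pi$ therefore correspond exactly to the maximal feasible sets. They are connected by bounded edges, as one sees by descending along a positive linear function with a unique minimizer.

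Let $W,W'$ be adjacent. If $|W\setminus W'|\ge2$, the ballot $W\setminus W'$ and one of its singletons violate plainness. By symmetry, $W'$ arises from $W$ by swapping one contested project $p$ for another, $q$. If $c_p\ne c_q$, then $c_p+c_q>B$, since otherwise the ballot $\{p,q\}$ and the costlier singleton violate plainness. In such an unequal swap, every project in $W\cap W'$ costs at most $B-\max\{c_p,c_q\}<\min\{c_p,c_q\}$.

By connectivity, all maximal sets contain equally many contested projects. Suppose two contested projects fit together, so that this number is at least two. Call a contested project \emph{cheap} if it has the least cost among contested projects. An unequal swap involves no cheap project, because $W\cap W'$ contains a contested project. Hence all maximal sets contain the same number $j$ of cheap projects. Since cheap projects are contested, each maximal set omits one.

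If some contested project $p$ were not cheap, we could take a maximal set containing $p$, replace $p$ by an omitted cheap project, and extend the result to a maximal set. That set would contain more than $j$ cheap projects, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{app:gap}
We first find $x,y\in X$ and $z\in[x,y]$, with $\rho=d(x,z)\ge1$, $r=d(z,y)$ and $\theta=r/\rho\in[3/2,3]$, such that
\begin{equation}\label{eq:sep}
d(w,z)\ge r\quad\text{or}\quad d(w,[z,y])\ge\rho\qquad\text{for every }w\in X.
\end{equation}
Take a failure of the two-step axiom, for a step $s$ from $x$ toward $y$, with $d(x,y)$ least. Put $z=x+s$. Then $d(x,y)\ge3$ and $X\cap[z,y]=\{y\}$. If $d(x,y)\le4$, we have \eqref{eq:sep} with $\rho=1$ and $r\in\{2,3\}$.

Otherwise, $X\cap[a,b]$ is a jump system for all $a,b\in X$ with $d(a,b)\le4$. Let $G$ be the graph on $X$ that joins points at distance at most two. We claim that $G$ is disconnected. For $K>d(z,y)$, the function $d(w,z)+K\,d(w,[z,y])$ is below $K$ at $y$, equals $K+1$ at $x$, and is at least $K+1$ elsewhere on $X$. Add a small multiple of $d(w,x)$ and a much smaller multiple of $\tau(w)$. This gives an injective separable convex function $F$ whose two best points in $X$ are $y$ and $x$.

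If $G$ contains an $x$--$y$ path, take one whose largest $F$-value is least. This value is attained at an interior vertex $u$, with neighbors $a,b$ on the path, and $d(a,b)\le4$. By Lemma~\ref{lem:local}, both $a$ and $b$ have $F$-decreasing paths in $G$ to the minimizer of $F$ on $X\cap[a,b]$. Using these paths in place of $u$ lowers the largest value, a contradiction. This proves the claim.

Now choose $x,y$ afresh in different components of $G$, with $\ell=d(x,y)\ge3$ least. Take $z\in[x,y]$ at distance $\rho=\lceil\ell/4\rceil$ from $x$. Since $\ell/4\le\rho\le2\ell/5$, we have $\theta\in[3/2,3]$. Every $w\in X$ has $d(w,x)\ge\ell$ or $d(w,y)\ge\ell$. By the triangle inequality, these give the two alternatives in \eqref{eq:sep}.

Suppose a strategy-proof mechanism always has expected total cost at most $1+\delta$ times the minimum. We take $n=5$; for multiples of five, replicate the voters. With three ballots $x$ and two ballots $y$, the total cost of $w$ is at least $2(r+\rho)+d(w,x)$, with equality at $x$. So the outcome has expected distance at most $2\delta(r+\rho)$ from $x$.

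Next take three ballots $z$ and two ballots $y$. By Lemma~\ref{lem:group}(a), the outcome has expected distance at most $\rho+2\delta(r+\rho)$ from $z$. Either alternative in \eqref{eq:sep} implies $d(w,[z,y])\ge(r-d(w,z))/(\theta-1)$. By \eqref{eq:box}, the total cost of $w$ is therefore
\[
d(w,z)+2r+4\,d(w,[z,y])\ \ge\ 3r+\frac{5-\theta}{\theta-1}\bigl(r-d(w,z)\bigr).
\]
The total cost of $y$ is $3r$. Taking expectations gives
\[
3r\delta\ge\frac{5-\theta}{\theta-1}\bigl(r-\rho-2\delta(r+\rho)\bigr),
\qquad\text{that is,}\qquad
\delta\left(\frac{3\theta}{5-\theta}+\frac{2(\theta+1)}{\theta-1}\right)\ge1.
\]
The expression in parentheses is convex on $[3/2,3]$, with endpoint values $79/7$ and $17/2$. Hence $\delta\ge7/79>1/12$. \qed

\subsection{Proof of Theorem~\ref{thm:real}}\label{app:real}
All boxes in this proof are real. Equation \eqref{eq:box} and Lemma~\ref{lem:group} remain valid.

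\paragraph{Sufficiency.}
Fix a profile and a misreport by one voter. Cut $X$ into cells by the hyperplanes $w_p=v_p$, for all $p$ and all $n+1$ ballots $v$ involved. Each of these ballots has affine cost on each cell. So the outcomes before and after the misreport are vertices of the subdivision.

If a subspace is spanned by roots, so is its intersection with a coordinate hyperplane. Indeed, eliminating a shared coordinate from two roots leaves zero, a root, or twice a root. The direction space of an edge of a cell is that of a face of $X$ intersected with coordinate hyperplanes. Thus every such edge $ww'$ is parallel to a root. Along it, each of the $n+1$ costs changes by $0$ or by $\pm d(w,w')$.

Apply Lemma~\ref{lem:path} to the graph of the subdivision. Let $g,g'$ be the voter's true and reported costs. Let $F$ be the other voters' total cost plus a small linear function that orders the vertices lexicographically. We have just verified (ii). For (i), note that $F_\lambda$ is convex on $X$. From a non-optimal vertex, it decreases along a short segment contained in one cell. It is affine on that cell, so it also decreases along an edge at that vertex. The lemma shows that the voter does not gain.

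\paragraph{Necessity.}
Take $x,y\in X$ and $z\in[x,y]$. Place $h+1$ voters at $z$ and $h$ at $y$. By Lemma~\ref{lem:group}, some optimum $w_h$ has $d(z,w_h)\le d(z,x)$. Comparing it with $y$ and using \eqref{eq:box} gives $2h\,d(w_h,[z,y])\le d(z,y)$. Letting $h\to\infty$, compactness yields $w\in X\cap[z,y]$ with $d(z,w)\le d(z,x)$.

We use this as follows. Reflect coordinates so that $y\ge x$, and let $S=\{p:y_p>x_p\}$. For $p\in S$ and $0<\varepsilon\le y_p-x_p$, there are vectors $u,u'\ge0$ supported on $S$ such that
\begin{equation}\label{eq:exch}
|u|,|u'|\le\varepsilon,\qquad x+\varepsilon e_p+u\in X\cap[x,y],\qquad y-\varepsilon e_p-u'\in X\cap[x,y].
\end{equation}

We first show that $X$ is convex. Let $z\notin X$, let $x\in X$ be nearest to $z$ in Euclidean distance, and put $a=x-z$. Then $a\cdot(w-x)\ge-\frac12\|w-x\|_2^2$ for all $w\in X$. Suppose $x$ does not minimize $a\cdot w$ on $X$, and let $y$ be a minimizer with $d(x,y)$ least. Reflect so that $y\ge x$. Let $\mu<0$ and $M$ be the least and greatest $a_p$ with $p\in S$.

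The first point in \eqref{eq:exch}, taken with $a_p=\mu$, gives $-2\varepsilon^2\le\varepsilon(\mu+\max\{M,0\})$. Letting $\varepsilon\to0$ shows $M\ge-\mu$. The second point, taken with $a_p=M$, has value at most $a\cdot y-\varepsilon(M+\mu)\le a\cdot y$ and is nearer to $x$. This is a contradiction. Hence $a\cdot w\ge a\cdot x>a\cdot z$ for all $w\in X$, and $z\notin\operatorname{conv}X$. So $X$ is convex.

The hyperplanes orthogonal to the roots divide $\R^m$ into finitely many open chambers. Within a chamber, the signs of the coordinates and the strict order of their absolute values are fixed. Let $a,b$ lie in one chamber, let $x$ minimize $a\cdot w$ on $X$, and let $y$ minimize $b\cdot w$. Suppose $x\ne y$. Reflect so that $y\ge x$, and choose $p\in S$ with $|a_p|$ largest, so that $|b_p|$ is also largest. If $a_p<0$, the first point in \eqref{eq:exch} strictly improves on $x$ for $a$. If $a_p>0$, then $b_p>0$, and the second point strictly improves on $y$ for $b$. Both are impossible, so $x=y$.

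Each chamber therefore has a single minimizer. Since the union of the chambers is dense, the compact convex set $X$ is the convex hull of these finitely many points. Finally, the linear functions minimized on a whole edge of $X$ form a cone of dimension $m-1$ that meets no chamber. This cone lies in the hyperplane orthogonal to some root, and the edge is parallel to that root. \qed

\end{document}
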